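\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BP}{\mathbb P}
\newcommand{\CA}{\mathcal A}
\newcommand{\CO}{\mathcal O}
\newcommand{\sL}{\mathsf L}
\newcommand{\sH}{\mathsf H}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\gr}{\mathrm{Gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
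\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\iso}{\overset{\sim}{\lra}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}
\title{Standard Conjectures on Regular Models\\ and Height Pairings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
S.-W. Zhang compared the arithmetic standard conjectures of Gillet--Soul\'e and of Beilinson by assuming new standard conjectures for degenerate fibers. We show that these local conjectures follow from Grothendieck's standard conjectures on every regular projective model, with no semistability assumption. One group in their formulation has to be enlarged, as we show by a counterexample. The local hypotheses thus disappear from Zhang's comparison. When function fields are allowed along with number fields, no unproved hypothesis remains: the two conjectures are equivalent, up to twisting the polarization and discarding numerically trivial vertical classes.
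\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a regular scheme, projective and flat of relative dimension $n$ over the ring of integers of a number field $K$, and let $L$ be an ample hermitian line bundle on $X$. Two analogues of Grothendieck's standard conjectures \cite{Gr} are attached to $(X,L)$. Gillet and Soul\'e \cite{GS94} predict hard Lefschetz and Hodge index theorems for the arithmetic Chow group $\wh\Ch^*(X)$. Beilinson \cite{Be} predicts them for the group $\Ch^*(X_K)^0$ of homologically trivial cycles, equipped with the height pairing of \cite{Be,Bl}. Zhang \cite[Theorem 2.3.2]{Z} shows that the two predictions are equivalent, up to scaling the metric of $L$, under three hypotheses:
\begin{enumerate}
\item[(a)] Grothendieck's conjectures for $X_K$;
\item[(b)] a set of new \emph{local standard conjectures} for all fibers of $X$;
\item[(c)] the perfectness of a pairing between vertical classes and cycles on $X_K$.
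\end{enumerate}
The local conjectures also underlie his non-archimedean harmonic forms and his canonical liftings of cycles. The aim of this paper is to show that (b) asks for nothing beyond Grothendieck's conjectures.

For arithmetic surfaces, the local conjectures amount to Zariski's lemma on the intersection form of a fiber. Their archimedean analogue is a theorem of K\"unnemann \cite{Ku95}. In higher dimension, Takeda \cite{Ta} derived the conjecture of Gillet--Soul\'e from that of Beilinson under several hypotheses, among them hard Lefschetz and Hodge index statements for vertical cycles. For a \emph{strictly semistable} model, Bloch--Gillet--Soul\'e \cite{BGS} and K\"unnemann \cite{Ku98} deduced local statements of this kind from Grothendieck's conjectures for the strata. Zhang builds on their work in \cite[\S1.5]{Z}, and raises the problem of general regular models in \cite[Remark 1.1.5]{Z}. A semistable alteration $\pi:X'\to X$ is enough to construct the height pairing \cite[Theorem 1.6.4]{Z}. It does not directly give the local conjectures, because $\pi^*L$ is usually not ample.

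We will prove the following three statements.
\begin{itemize}
\item \emph{Grothendieck's conjectures in dimension $\le n$ over the residue field imply the local standard conjectures for every polarized regular model of relative dimension $n$} (Theorem \ref{thm-loc}, Corollary \ref{cor-loc}).
\item \emph{Assume Grothendieck's conjectures. Then the conjecture of Gillet--Soul\'e holds for large twists of $L$ if and only if Beilinson's conjecture holds and every numerically trivial vertical class vanishes} (Theorem \ref{thm-glob}).
\item \emph{Consider all regular models over number fields and over function fields of curves. Then, with no further hypothesis, Beilinson's conjecture is equivalent to the conjecture of Gillet--Soul\'e for large twists, taken modulo numerically trivial vertical classes} (Theorem \ref{thm-all}).
\end{itemize}
The hypothesis in the first statement cannot be weakened, since the local conjectures for smooth models are Grothendieck's conjectures. The statement is unconditional for $n\le2$, and for $n\le4$ in residue characteristic zero. The vanishing condition in the second statement is equivalent to (c).

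Two limitations should be noted. If only number fields are allowed, our comparison still assumes Grothendieck's conjectures. As in \cite{Ta,Z}, we also need to twist the polarization.

\subsubsection*{Local cycles}
For a regular model $X$ over a discrete valuation ring, intersection on $X$ defines a map
$$\mu:A_{n+1-*}(X_s)\lra A^*(X_s)$$
from algebraic homology classes to algebraic cohomology classes of the special fiber. The local conjectures say that these two groups are dual, and that the image $A^*_\varphi(X_s)$ and cokernel $A^*_\psi(X_s)$ of $\mu$ satisfy the hard Lefschetz and Hodge index theorems.

In \cite{Z}, the group $A^*(X_s)$ is the image of the operational Chow ring. With that definition the duality is false, already for a semistable degeneration of quartic surfaces (Proposition \ref{prop-ex}). We use instead the classes which become algebraic on every smooth variety mapping to $X_s$. In the semistable case this is the group of Bloch--Gillet--Soul\'e used in \cite[\S1.5]{Z}. The change affects neither $A_\varphi^*(X_s)$ nor the two global conjectures.

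Our proof takes place on the disjoint union $Y$ of the components of the special fiber of $X'$. Three commuting operators act on $A^*(Y)$: the pullback $\sL$ of the polarization, an ample class $\sH$, and the operator $\nu$ induced by $-\mu$. The key observation is that \emph{$\nu$ behaves like a nef divisor}: every positive combination of $\sL,\sH,\nu$ satisfies the hard Lefschetz and Hodge index theorems (Proposition \ref{prop-key}). The decomposition theorem over the residue field locates the classes coming from $X$ in the monodromy filtration of $\sL$. The theorem of Cattani--Kaplan on relative monodromy filtrations then carries this information to $\Im\nu$ and $\Ker\nu/\Im\nu$.

The use of the monodromy filtration of a nef class is due to de Cataldo--Migliorini \cite{dCM}. Amini--Huh--Larson \cite{AHL} have developed it for abstract Lefschetz modules, with applications to cycles on varieties over a field.

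The same method shows that Grothendieck's conjectures imply Zhang's cohomological Lefschetz conjecture over $p$-adic fields (Theorem \ref{thm-coh}). In \cite{Z} that conjecture is proved in equal characteristic.

\subsubsection*{Global cycles}
With the local theorem in hand, the comparison of the two arithmetic conjectures is linear algebra of the kind used in \cite{Ku95,Ta,Z}. We give a complete argument, since we have changed one definition and do not assume (c). It needs no finite generation of Chow groups. For the third statement, we check that each of the two conjectures, applied to constant families over curves, implies Grothendieck's conjectures.

\section{Local cycles}

In this section we formulate the local standard conjectures and prove them from Grothendieck's conjectures. We then treat cohomology cycles, and finish with the counterexample for operational classes. The linear algebra is collected in Appendix \ref{app}. Following Definition \ref{def-pol}, we say that an operator \emph{polarizes} a graded space if it satisfies the hard Lefschetz and Hodge index theorems there. For a rational vector space this refers to its real extension.

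\subsection{Cycles on the special fiber}\label{ss-setup}
Let $S$ be the spectrum of a complete discrete valuation ring with algebraically closed residue field $k$, closed point $s$ and generic point $\eta$. Let $X$ be a connected regular scheme, projective and flat over $S$ of relative dimension $n\ge1$. Let $L$ be an ample line bundle on $X$, and $\sL$ the product with $c_1(L)$. Cohomology has coefficients in $\BQ_\ell$, with $\ell$ invertible in $k$. We trivialize $\BQ_\ell(1)$ and omit Tate twists.

For an equidimensional smooth projective variety $Y$ over $k$, let $A^p(Y)\subset H^{2p}(Y)$ be the $\BQ$-span of the cycle classes. We say that $Y$ \emph{satisfies Grothendieck's conjectures} if every ample line bundle polarizes $A^*(Y)$ with center $(\dim Y)/2$. In that case homological and numerical equivalence agree on $Y$. So $A^*(Y)$ is finite dimensional, and $A^*(Y)\otimes\BQ_\ell$ is a nondegenerate subspace of $H^*(Y)$.

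\subsubsection*{Algebraic classes}
As in \cite[\S1.1]{Z}, there are a perfect pairing and a map forgetting supports:
$$\pair{\cdot,\cdot}:H^{2n+2-i}_{X_s}(X)\times H^i(X_s)\lra\BQ_\ell,\qquad
\mu:H^i_{X_s}(X)\lra H^i(X)=H^i(X_s).$$
Let $A_p(X_s)\subset H_{X_s}^{2n+2-2p}(X)$ be the $\BQ$-span of the classes of $p$-cycles on $X_s$. Let $\ol H^i(X_s)$ be the quotient of $H^i(X_s)$ by the classes that vanish on every smooth projective variety mapping to $X_s$. This is the quotient of weight $i$. We put
$$A^p(X_s)=\left\{\alpha\in\ol H^{2p}(X_s):\ g^*\alpha\in A^p(Y)\text{ for all }g:Y\to X_s,\ Y\text{ smooth projective}\right\}.$$
Every subvariety of $X_s$ has a smooth alteration, so $\pair{\cdot,\cdot}$ induces a pairing $A_p(X_s)\times A^p(X_s)\to\BQ$.

We use the formalism of cycle classes and Gysin maps for regular schemes \cite{Ri}, and the following standard compatibility.
\begin{quote}
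(P) Let $h:U'\to U$ be a morphism of regular projective $S$-schemes, and $Z\subset U$ a closed subset. Then $h^*:H_Z^{2p}(U)\to H^{2p}_{h^{-1}Z}(U')$ takes classes of rational cycles supported on $Z$ to classes of rational cycles supported on $h^{-1}Z$.
\end{quote}
Indeed, by absolute purity and \cite{GS87}, these classes form the image of the $p$-th localized Chern character on $K_0^Z(U)_\BQ$, which commutes with pullback.

By (P), $\mu$ induces a map $A_{n+1-p}(X_s)\to A^p(X_s)$. Denote its image by $A^p_\varphi(X_s)$ and its cokernel by $A^p_\psi(X_s)$. They carry the symmetric pairings
$$(\mu x,\mu y)_\varphi=\pair{x,\mu y},\qquad (\alpha,\beta)_\psi=\pair{[X_s],\alpha\beta}.$$

\subsubsection*{Standard conjectures}
The following combines \cite[Conjectures 1.1.2--1.1.4]{Z}, with the above definition of $A^*(X_s)$.

\begin{conj}[Local standard conjectures]\label{conj-loc}\leavevmode
\begin{enumerate}
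\item The pairing $A_p(X_s)\times A^p(X_s)\to\BQ$ is a perfect pairing of finite dimensional spaces.
\item $\sL$ polarizes $A_\varphi^*(X_s)$ with center $(n+1)/2$.
\item $\sL$ polarizes $A_\psi^*(X_s)$ with center $n/2$.
\end{enumerate}
\end{conj}

By de Jong \cite[Theorem 6.5]{dJ}, there are a finite extension of traits $S'\to S$ and an alteration $\pi:X'\to X$ over it, with $X'$ projective and strictly semistable over $S'$. We write $X_s'$ for the special fiber of $X'/S'$, and $Y_1,\dots,Y_r$ for its components. Put $Y_{ij}=Y_i\cap Y_j$ for $i\ne j$.

\begin{thm}\label{thm-loc}
Suppose that, for one such alteration, all $Y_i$ and $Y_{ij}$ satisfy Grothendieck's conjectures. Then Conjecture \ref{conj-loc} holds for $X$ and every ample $L$.
\end{thm}

\begin{cor}\label{cor-loc}
Conjecture \ref{conj-loc} holds for all $(X/S,L)$ with residue field $k$ and relative dimension $\le n$ if and only if Grothendieck's conjectures hold over $k$ in dimension $\le n$. In particular, it holds if $n\le2$, or if $n\le4$ and $k$ has characteristic zero.
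\end{cor}
\begin{proof}
One implication is the theorem. For the other, take $X=Y\otimes_kk[[t]]$. Grothendieck's conjectures hold for surfaces by the Hodge index theorem. In characteristic zero and dimension $\le4$ they follow from Hodge theory and the Lefschetz $(1,1)$ theorem.
\end{proof}

\subsubsection*{Harmonic forms}
The constructions of \cite[\S\S1.1, 1.6]{Z} now apply to all regular models. We record what will be needed later. The \emph{curvature} of a cycle on $X$ is its class in $A^*(X_s)$.

\begin{cor}\label{cor-har}
Under the hypothesis of Theorem \ref{thm-loc}, the following hold.
\begin{enumerate}
\item $A_\varphi^*(X_s)$ has a unique graded $\sL$-stable complement $\CA_\psi^*(X_s)$ in $A^*(X_s)$, the space of harmonic forms.
\item The annihilator $\CA^\varphi_*(X_s)\subset A_*(X_s)$ of the harmonic forms is mapped isomorphically onto $A^*_\varphi(X_s)$ by $\mu$. Thus any cycle on $X$ acquires harmonic curvature after adding a unique element of $\CA_*^\varphi(X_s)$.
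\item If a cycle on $X$ has class zero in $H^*(X_{\bar\eta})$, then its curvature lies in $A^*_\varphi(X_s)$.
\end{enumerate}
\end{cor}
\begin{proof}
Part 1 follows from Lemma \ref{lem-split}. By duality and symmetry, $\Ker\mu$ is the annihilator of $A_\varphi^*(X_s)$. This gives part 2. In part 3, let $\omega\in H^{2p}(X)$ be the class of the cycle. The trace map of a flat morphism commutes with base change, so $\pair{[X_s],\omega\beta}=0$ for all $\beta\in H^{2n-2p}(X)$. The pairing on $A^*_\psi(X_s)$ is nondegenerate, so $\omega$ has image zero there.
\end{proof}

\subsection{Alterations}
From here to the end of \S\ref{ss-proof} we assume the hypothesis of Theorem \ref{thm-loc}. The alteration $\pi$ gives maps $\pi^*$ and $\pi_*$ on cohomology, with or without supports in the special fibers. They commute with $\mu$, are transposes of each other, and satisfy the projection formula and $\pi_*\pi^*=\deg\pi$.

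\begin{lem}\label{lem-alt}
The maps $\pi^*$ and $\pi_*$ induce maps between $A_*(X_s)$ and $A_*(X_s')$, and between $A^*(X_s)$ and $A^*(X'_s)$.
\end{lem}
\begin{proof}
This is clear for $\pi_*$ on $A_*$ and for $\pi^*$ on $A^*$. For $\pi^*$ on $A_*$ it is (P).

For the last case, embed $X'$ in $\BP^m_X$, and let $\xi\in H^{2m}_{X'}(\BP_X^m)$ be its class. Then $\pi_*\beta=\mathrm{pr}_*(\beta\cup\xi)$ for $\beta\in H^*(X')$. Let $g:T\to X_s$ with $T$ smooth projective. By (P), the pullback of $\xi$ to $\BP^m_T$ is the class of a rational cycle supported on $X'\times_XT$. Choose smooth projective alterations $Z_j$ of the components of this cycle, with projections $u_j:Z_j\to T$ and $v_j:Z_j\to X'_s$. We obtain
$$g^*\pi_*\beta=\sum_j a_j\,u_{j*}v_j^*\beta,\qquad a_j\in\BQ.$$
So $\pi_*$ passes to $\ol H^*$ and preserves algebraic classes.
\end{proof}

It follows that $\pi^*$ is split injective on each of $A_*$, $A^*$, $A^*_\varphi$ and $A_\psi^*$. Let $e$ be the ramification index of $S'/S$. Since $\pi^*[X_s]=e[X'_s]$, we have
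\begin{equation}\label{eq-adj}
(\pi^*\alpha,\beta)_\varphi=(\alpha,\pi_*\beta)_\varphi,\qquad
e\,(\pi^*\alpha,\beta)_\psi=(\alpha,\pi_*\beta)_\psi .
\end{equation}
In particular, $\pi^*$ multiplies both pairings by positive constants.

\subsubsection*{The semistable model}
Put $Y=\coprod_iY_i$ and $Y^{(1)}=\coprod_{i<j}Y_{ij}$. Define
$$\rho:H^*(Y)\lra H^*(Y^{(1)}),\qquad (\rho x)_{ij}=x_i|_{Y_{ij}}-x_j|_{Y_{ij}}.$$
Let $\gamma$ be its adjoint for Poincar\'e duality, and put $\nu=\gamma\rho$. With $\iota_{ij}:Y_{ij}\to Y_i$ the inclusion,
$$(\nu x)_i=\sum_{j\ne i}\iota_{ij*}\bigl(x_i|_{Y_{ij}}-x_j|_{Y_{ij}}\bigr).$$
Let $q:H^*(Y)\to H^{*+2}_{X'_s}(X')$ be the Gysin map. The divisor $\sum Y_i$ is principal, so the self-intersection formula gives
\begin{equation}\label{eq-munu}
(\mu qx)|_Y=-\nu x.
\end{equation}
The left side is restricted from $X'_s$. Hence $\rho\nu=0$.

The weight spectral sequence identifies $\ol H^*(X'_s)$ with $\Ker\rho$; see \cite[(1.1.2)]{Z}. Every irreducible variety mapping to $X_s'$ maps to some $Y_i$. Thus, with $\rho,\gamma,\nu$ now restricted to algebraic classes,
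\begin{equation}\label{eq-ss}
A^*(X_s')=\Ker\rho,\qquad A_\varphi^*(X_s')=\Im\nu,\qquad A_\psi^*(X_s')=\Ker\rho/\Im\nu.
\end{equation}
The pairing on the second group is $(\nu x,\nu y)_\varphi=-(x,\nu y)$. The pairing on the third is induced by that of $A^*(Y)$.

\begin{lem}\label{lem-perf}
Part 1 of Conjecture \ref{conj-loc} holds for $X'$ and for $X$.
\end{lem}
\begin{proof}
The pairings on $A^*(Y)$ and $A^*(Y^{(1)})$ are perfect, so $\Coker\gamma$ is dual to $\Ker\rho$. This duality factors through the surjection $q:\Coker\gamma\to A_*(X'_s)$, which is therefore an isomorphism. This proves the claim for $X'$.

The groups for $X$ embed in those for $X'$, so they are finite dimensional. If $0\ne x\in A_p(X_s)$, there is $\beta\in A^p(X'_s)$ with $\pair{x,\pi_*\beta}=\pair{\pi^*x,\beta}\ne0$. The same argument works in the other variable.
\end{proof}

\subsection{Monodromy filtrations}
For a nilpotent endomorphism $a$ of a space $V$, we write $M(a|V)$ for its monodromy filtration centered at zero; see \S\ref{ss-pol}. The next lemma rests on a description of this filtration found in \cite{dCM}.

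\begin{lem}\label{lem-pos}
Let $g:Y\to X_s$ be induced by $\pi$, and let $\sL$ act on $H^*(Y)$ through $g^*L$. For $\alpha\in H^i(X_s)$ and $h\in H^2(Y)$,
$$g^*\alpha\in M_{n-i}(\sL|H^*(Y)),\qquad h\cdot g^*\alpha\in M_{n-i-1}(\sL|H^*(Y)).$$
\end{lem}
\begin{proof}
Write $M=M(\sL|H^*(Y))$. For dimension reasons $\sL^{n+1}1=0$ and $\sL^nh=0$, so $1\in M_n$ and $h\in M_{n-1}$. It suffices to show that $H^i(X_s)\cdot M_m\subset M_{m-i}$.

This assertion concerns only a morphism of projective $k$-schemes. By spreading out and specializing, we may assume that $k$ is the algebraic closure of a finite field. By \cite[\S5.4]{BBDG}, we have $Rg_*\BQ_\ell[n]\simeq\bigoplus_jP_j[-j]$ with $P_j$ pure perverse sheaves, and
$$\sL^r:H^{-r}(X_s,P_j)\iso H^r(X_s,P_j),\qquad r\ge0.$$
The resulting decomposition of $H^*(Y)$ respects the action of $H^*(X_s)$. Therefore $M_m=\bigoplus_j\bigoplus_{r\ge-m}H^r(X_s,P_j)$, and the assertion follows.
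\end{proof}

\subsection{Proof of the local theorem}\label{ss-proof}
Put $V=A^*(Y)_\BR$ and $V_1=A^*(Y^{(1)})_\BR$. Let $\sL$ act on both through $\pi^*L$, and let $\sH$ be the product with an ample class on $X'$. These operators commute with $\rho$.

For rational $t>0$, the operator $\sL+t\sH$ polarizes $V$ and $V_1$. The determinants of its Lefschetz maps are thus nonzero polynomials in $t$. Choose a rational $t_0>0$ such that they have no root in $(0,t_0]$. By continuity, $\sL+t\sH$ polarizes $V$ and $V_1$ for all real $t\in(0,t_0]$. After replacing $\sH$ by $\sL+t_0\sH$, every $a\sL+b\sH$ with $a,b>0$ polarizes both spaces.

We can now apply Proposition \ref{prop-key} with $d=n$. In its notation, (\ref{eq-ss}) says that $\Phi=A_\varphi^*(X_s')_\BR$ and $\Psi_0=A^*_\psi(X'_s)_\BR$. So $\pi^*$ gives $\sL$-linear embeddings
\begin{equation}\label{eq-emb}
A_\varphi^*(X_s)_\BR\subset\Phi,\qquad A_\psi^*(X_s)_\BR\subset\Psi_0\subset\Psi,
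\end{equation}
which respect the pairings up to positive constants. By part 2 of the proposition, $\Phi$ and $\Psi_0$ are nondegenerate. By (\ref{eq-adj}), so are $A_\varphi^*(X_s)$ and $A_\psi^*(X_s)$.

Let $\alpha\in A^p(X_s)$. The space $A^*(Y)\otimes\BQ_\ell$ is a direct summand of $H^*(Y)$ as an $\sL$-module, because it is nondegenerate and $\sL$-stable. Hence Lemma \ref{lem-pos} gives
$$g^*\alpha\in M_{n-2p}(\sL|V),\qquad \sH g^*\alpha\in M_{n-2p-1}(\sL|V).$$
Both elements lie in $\Ker\nu$, and both lie in $\Phi$ if $\alpha\in A^p_\varphi(X_s)$. Part 3 of Proposition \ref{prop-key} now yields
\begin{align*}
A^p_\varphi(X_s)&\subset M_{n+1-2p}(\sL|\Phi),& \sH A^p_\varphi(X_s)&\subset M_{n-2p}(\sL|\Phi),\\
A^p_\psi(X_s)&\subset M_{n-2p}(\sL|\Psi),& \sH A^p_\psi(X_s)&\subset M_{n-1-2p}(\sL|\Psi).
\end{align*}
These are the remaining hypotheses of Proposition \ref{prop-sub} for the two embeddings (\ref{eq-emb}), with $d=n+1$ and $d=n$ respectively. So $\sL$ polarizes $A_\varphi^*(X_s)$ and $A_\psi^*(X_s)$. Together with Lemma \ref{lem-perf}, this proves Theorem \ref{thm-loc}.\qed

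\subsection{Cohomology cycles}
Let $H^i_\varphi(X_s)$ and $H^i_\psi(X_s)$ be the image and cokernel of $\mu:H^i_{X_s}(X)\to H^i(X_s)$. The conclusion of the next theorem is \cite[Conjecture 1.1.1]{Z}. Only its first isomorphism is new. The second combines results of M.~Saito and Zhang.

\begin{thm}\label{thm-coh}
Suppose that $X$ comes from a regular projective model over the integers of a $p$-adic field, by base change to the completed maximal unramified extension. Assume Grothendieck's conjectures for all smooth projective varieties over $k$. Then for $j\ge0$,
$$\sL^j:H_\varphi^{n+1-j}(X_s)\iso H^{n+1+j}_\varphi(X_s),\qquad
\sL^j:H_\psi^{n-j}(X_s)\iso H^{n+j}_\psi(X_s).$$
\end{thm}
\begin{proof}
Choose $X'$ defined over the integers of a $p$-adic field. For a finite dimensional space $E$ with commuting nilpotent endomorphisms $\sL,\nu$, consider the property
\begin{equation}\label{eq-star}
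\nu E\cap M_m(\sL|E)\subset M_{m+1}(\sL|\nu E)\qquad\text{for all }m.
\end{equation}
It passes to direct sums and direct summands, and is unaffected by extension of scalars.

It holds for $D=A^*(Y\times Y)$, with $\sL$ and $\nu$ acting on the second factor. To see this, apply Proposition \ref{prop-key} to
$$1\otimes\rho:A^*(Y\times Y)_\BR\lra A^*(Y\times Y^{(1)})_\BR,$$
taking for $\sH$ the sum of the ample classes on the two factors, adjusted as in \S\ref{ss-proof}.

Now $D$ is an algebra of endomorphisms of $H^*(Y)$. It contains $\sL$ and $\nu$, and their action on $D$ is left multiplication. This algebra is semisimple, by Jannsen's argument \cite{Ja}. Namely, if $u$ is in the radical, then $uv$ has supertrace zero for all $v\in D$; so $u$ is numerically trivial by the trace formula, and $u=0$. Thus $H^*(Y)$ is a direct summand of a free $D\otimes\BQ_\ell$-module, and satisfies (\ref{eq-star}).

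The source of $\mu$ in degree $i$ has weights $\ge i$, and the target has weights $\le i$. So $H^i_\varphi(X'_s)$ is the image of $\mu$ on the pieces of weight $i$. By \cite[(1.1.2), (1.1.3)]{Z} and (\ref{eq-munu}), it follows that $H^*_\varphi(X'_s)=\nu H^*(Y)$. The space $H_\varphi^*(X_s)$ embeds in it by $\pi^*$, and both are nondegenerate for $(\cdot,\cdot)_\varphi$. With $M=M(\sL|\nu H^*(Y))$, Lemma \ref{lem-pos} and (\ref{eq-star}) give
$$H^i_\varphi(X_s)\subset M_{n+1-i}.$$
If $x\in H_\varphi^{n+1-j}(X_s)$ and $\sL^jx=0$, then $x\in M_{j-1}$. So $x$ is orthogonal to $M_{-j}\supset H_\varphi^{n+1+j}(X_s)$, and $x=0$. Thus the first map is injective, and it is bijective by duality.

By \cite[Theorem 0.4]{Sa}, Grothendieck's conjectures over $k$ imply the weight-monodromy conjecture for the generic fiber of $X'$, hence for $X_\eta$. So the inertia invariants in $H^i(X_{\bar\eta})$ have weights $\le i$ for all $i$. By \cite[Theorem 1.3.1]{Z}, this is equivalent to the second isomorphism.
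\end{proof}

\subsection{Operational classes}
Let $A^*_{\mathrm{op}}(X_s)\subset A^*(X_s)$ be the image of the rational operational Chow ring. This is the group denoted $A^*(X_s)$ in \cite{Z}. The following is an instance of the familiar failure of the Lefschetz $(1,1)$ theorem on singular varieties; compare \cite{Ar}.

\begin{prop}\label{prop-ex}
There is a strictly semistable $X$ with $n=2$ for which the pairing $A_1(X_s)\times A^1_{\mathrm{op}}(X_s)\to\BQ$ is not perfect.
\end{prop}
\begin{proof}
Let $k=\ol\BQ$. In $\BP^3_k$, choose a plane $u=0$ and a smooth cubic surface $F=0$ meeting transversally in an elliptic curve $E$. Choose $x_1,x_2\in E(k)$ whose difference is not torsion, and a general quartic $G=0$ through them. It meets $E$ in twelve distinct points $x_1,\dots,x_{12}$.

The scheme $uF=tG$ over $k[[t]]$ has nodes at these points of its special fiber. Blowing up $u=t=0$ gives a strictly semistable $X$. Its special fiber is the union, along $E$, of the cubic surface $Y_2$ and the blow-up $Y_1$ of the plane at the $x_i$. Let $e_i\subset Y_1$ be the exceptional curves.

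By (\ref{eq-ss}), $(e_1-e_2,0)$ belongs to $A^1(X_s)$. An operational class restricts to elements of $\Pic(Y_1)_\BQ$ and $\Pic(Y_2)_\BQ$ which agree in $\Pic(E)_\BQ$. Both surfaces are rational, so these elements are determined by their cohomology classes. Since $x_1-x_2\ne0$ in $\Pic(E)_\BQ$, our class is not operational. Thus $A^1_{\mathrm{op}}(X_s)$ is a proper subspace of $A^1(X_s)$, which is dual to $A_1(X_s)$ by Lemma \ref{lem-perf}.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 1.5.1]{Z} identifies $A^*_{\mathrm{op}}(X_s)$ with $\Ker\rho$. The example shows that this theorem and \cite[Conjecture 1.1.2]{Z} should be read with the larger group.

Since $A_\varphi^*(X_s)\subset A^*_{\mathrm{op}}(X_s)$, Theorem \ref{thm-loc} gives all assertions about $A^*_\varphi(X_s)$ in their original sense. For $A^*_{\mathrm{op}}(X_s)/A^*_\varphi(X_s)$ it gives the Hodge index inequality and the injectivity of the Lefschetz maps. We make no claim about their surjectivity. The harmonic decomposition restricts to $A^*_{\mathrm{op}}(X_s)$.
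\end{remark}

\section{Global cycles}

In this section we compare the conjectures of Gillet--Soul\'e and Beilinson. We first work on a fixed model, assuming Grothendieck's conjectures. We then remove that assumption by considering all models together.

\subsection{Arithmetic standard conjectures}\label{ss-glob}
As in \cite[\S2.1]{Z}, let $S$ be either $\Spec\CO_K$ for a number field $K$, or a connected smooth projective curve with function field $K$. In the second, geometric case we take the ground field algebraically closed. Let $X$ be a regular scheme, projective and flat over $S$, with $X_K$ smooth and geometrically connected of dimension $n\ge1$. Let $L$ be a relatively ample line bundle. In the arithmetic case it carries a hermitian metric of positive curvature. All groups in this section have real coefficients.

In the arithmetic case, $\wh\Ch^*(X)$ is the group of Gillet--Soul\'e \cite{GS90,GS94}, divided by the cycles on closed fibers which are homologically trivial there. In the geometric case it is $A^*(X)_\BR$.

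A class is \emph{vertical} if it is a sum of classes of cycles on closed fibers and of smooth forms at infinity. It is \emph{flat} if it is orthogonal to all vertical classes. Let $\Ch^*(X_K)$ be the quotient of $\wh\Ch^*(X)$ by the vertical classes. This is the usual Chow group in the arithmetic case, and a quotient of it in the geometric case. Let $\Ch^*(X_K)^0$ and $A^*(X_K)$ be the kernel and image of its map to $A^*(X_{\bar K})_\BR$. If two classes in $\Ch^*(X_K)^0$ have flat liftings, their \emph{height pairing} is the intersection number of these liftings.

Let $\epsilon\in\wh\Ch^1(X)$ be the class of a fiber in the geometric case, and of a constant Green function in the arithmetic case. We normalize it by $(\epsilon x,y)=\deg(x_Ky_K)$. Let $\sL$ be the product with the first Chern class of $L$, and put $\sL(c)=\sL+c\epsilon$ for $c\in\BR$.

\begin{conj}[Gillet--Soul\'e, for large twists]\label{conj-gs}
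For $c$ sufficiently large, $\sL(c)$ polarizes $\wh\Ch^*(X)$ with center $(n+1)/2$.
\end{conj}

\begin{conj}[Beilinson]\label{conj-b}
Every class in $\Ch^*(X_K)^0$ has a flat lifting, and $\sL$ polarizes $\Ch^*(X_K)^0$ with center $(n+1)/2$ for the height pairing.
\end{conj}

Let $B_0^*(X)$ be the space of vertical classes which are orthogonal to all of $\wh\Ch^*(X)$, and put
$$\wh\Ch^*(X)'=\wh\Ch^*(X)/B_0^*(X).$$
The same quotient is taken for $1$-cycles in \cite[\S2.5]{Z}.

\begin{thm}\label{thm-glob}
Assume Grothendieck's conjectures for $X_{\bar K}$, and in dimension $\le n$ over the algebraic closures of the residue fields at closed points of $S$. Then the following are equivalent:
\begin{enumerate}
\item Conjecture \ref{conj-b} holds for $(X,L)$;
\item $\sL(c)$ polarizes $\wh\Ch^*(X)'$ for all sufficiently large $c$;
\item $\sL(c)$ polarizes $\wh\Ch^*(X)'$ for some $c$.
\end{enumerate}
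Conjecture \ref{conj-gs} holds if and only if these conditions hold and $B_0^*(X)=0$.
\end{thm}

\subsection{Arakelov Chow groups}
We keep the hypothesis of the theorem. For a closed point $s$, apply \S\ref{ss-setup} over the completed strict henselization of $S$ at $s$, and take Galois invariants. The Galois group acts through a finite quotient on $A_*$, hence on its dual $A^*$. So Theorem \ref{thm-loc} and Corollary \ref{cor-har} pass to the invariants, which we denote by $A_*(X_s)$, $A^*(X_s)$, and so on. Likewise $\sL$ polarizes $A^*(X_K)$, the space of invariants in $A^*(X_{\bar K})_\BR$.

At an archimedean place $s$, let $A^p(X_s)$ be the space of closed real $(p,p)$-forms. Let $A_{n+1-p}(X_s)$ be the space of real $(p-1,p-1)$-forms modulo $\Im\partial+\Im\bar\partial$, and put $\mu=dd^c$. The usual conjugation conditions are understood. Then Corollary \ref{cor-har} holds by Hodge theory. Also $\sL$ polarizes $A^*_\varphi(X_s)$ with center $(n+1)/2$, by K\"unnemann's theorem; see \cite{Ku95} and \cite[Theorem 1.2.1]{Z}.

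At every place we have maps
$$A_{n+1-*}(X_s)\overset{i_{s*}}\lra\wh\Ch^*(X)\overset{\omega_s}\lra A^*(X_s)$$
with composite $\mu$, and $\omega_ti_{s*}=0$ for $t\ne s$. The number $(i_{s*}z,x)$ equals $\pair{z,\omega_sx}$ up to a positive constant depending on $s$. Put
$$G=\sum_si_{s*}\CA^\varphi_*(X_s),\qquad \ol\Ch^*(X)=G^\perp.$$
Smooth closed fibers contribute nothing to $G$. By Corollary \ref{cor-har}, the curvature maps identify $G$ with $\bigoplus_sA^*_\varphi(X_s)$, and $\ol\Ch^*(X)$ consists of the classes with harmonic curvature everywhere. Thus $\sL$ polarizes $G$, and there is an orthogonal decomposition of $\sL$-modules
\begin{equation}\label{eq-dec}
\wh\Ch^*(X)'=G\oplus V,\qquad V=\ol\Ch^*(X)/B_0^*(X).
\end{equation}

Multiplication by $\epsilon$ factors through the cohomology of a smooth or archimedean fiber. So it kills every class which is homologically trivial on $X_{\bar K}$. In particular $\epsilon G=0$ and $\epsilon V\subset V$.

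Let $F^2\subset F^1\subset V$ be the subspaces of vertical classes and of classes homologically trivial on $X_{\bar K}$. Write $A=A^*(X_K)$.

\begin{lem}\label{lem-fil}
Every class in $\Ch^*(X_K)^0$ has a flat lifting. We have $F^1\perp F^2$, and isomorphisms of $\sL$-modules
$$V/F^1=A,\qquad F^1/F^2=\Ch^*(X_K)^0,\qquad \epsilon:A^{*-1}\iso F^2.$$
The pairing induced on $F^1/F^2$ is the height pairing.
\end{lem}
\begin{proof}
The first two isomorphisms hold because $G$ is vertical. By part 3 of Corollary \ref{cor-har}, the curvatures of a class in $F^1$ lie in $A^*_\varphi(X_s)\cap\CA^*_\psi(X_s)=0$. So these classes are flat. This proves everything except the last isomorphism.

Since $F^1\perp F^2$, the pairing defines a map $F^2\to A^\vee$. It is injective by the definition of $B_0^*(X)$. Its composite with $\epsilon:A\to F^2$ is the duality isomorphism of $A$. So both maps are bijective.
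\end{proof}

The proof also shows that $B_0^*(X)=0$ exactly when the vertical classes in $\ol\Ch^*(X)$ pair perfectly with $A$. This is hypothesis (c) of the introduction.

\subsection{Proof of the comparison theorem}
A polarized space is nondegenerate, which gives the last assertion of Theorem \ref{thm-glob}. Clearly 2 implies 3. By (\ref{eq-dec}), we may replace $\wh\Ch^*(X)'$ by $V$ in both conditions. Note that $\sL(c)$ and $\sL$ agree on $F^1$ and on $V/F^1$.

\subsubsection*{Condition 3 implies condition 1}
Let $w=n+1-2p\ge0$, and let $0\ne x\in\Ch^p(X_K)^0$ satisfy $\sL^{w+1}x=0$. The map $\sL^{w+1}:\epsilon A^{p-1}\to\epsilon A^{n+1-p}$ is bijective. So $x$ has a lifting in $F^1$ killed by $\sL^{w+1}$. The Hodge index theorem on $V$ gives $(-1)^p(x,\sL^wx)>0$. In particular, $\sL^w$ is injective on $\Ch^p(X_K)^0$.

For surjectivity, consider the maps induced by the bijection $\sL(c)^w:V^p\to V^{n+1-p}$ on the three graded pieces. On $V/F^1$ the index is $\dim A^p-\dim A^{p-1}$. On $F^2$ it is the negative of this number. By the snake lemma, the map on $F^1/F^2$ has finite dimensional kernel and cokernel, and index zero. It is injective, hence bijective.

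\subsubsection*{Condition 1 implies condition 2}
The modules $F^2$, $F^1/F^2$ and $A$ satisfy hard Lefschetz with centers $(n+2)/2$, $(n+1)/2$ and $n/2$. By Lemma \ref{lem-split}, there are decompositions of $\sL$-modules
$$F^1=F^2\oplus E,\qquad V/F^2=(F^1/F^2)\oplus A'.$$
Let $C\subset V$ be the preimage of $A'$. Then $V=E\oplus C$, and both summands are stable under $\sL$ and $\epsilon$. The space $C$ is finite dimensional, and every $\sL(c)$ polarizes $E\simeq\Ch^*(X_K)^0$.

The two summands are orthogonal. Indeed, if $x\in C^p$ lifts a primitive class of $A$, then $\sL^{n+1-2p}x\in F^2$. So $x$ is orthogonal to $E^{n+1-p}=\sL^{n+1-2p}E^p$. Such elements and $F^2$ generate $C$ as an $\sL$-module.

It remains to polarize $C$. Choose a graded linear section $\sigma:A\to C$, and write $\sL\sigma-\sigma\sL=\epsilon\beta$ with $\beta:A\to A$. For $c>0$, identify $A^*\oplus A^{*-1}$ with $C$ by $(x,y)\mapsto\sigma x+c\epsilon y$. Then $\sL(c)$ becomes
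$$(x,y)\longmapsto(\sL x,\ \sL y+x+c^{-1}\beta x),$$
and the pairing of $(x,y)$ with $(x',y')$, divided by $c$, becomes
$$(x,y')_A+(y,x')_A+c^{-1}(\sigma x,\sigma x').$$
As $c\to\infty$, these data tend to those of the polarized space $A\otimes A^*(\BP^1)$. Being polarized is an open condition, so $\sL(c)$ polarizes $C$ for large $c$.\qed

\subsection{Function fields}
We now let $(X/S,L)$ range over all the data of \S\ref{ss-glob}, both arithmetic and geometric. No conjecture is assumed.

\begin{thm}\label{thm-all}
The following are equivalent:
\begin{enumerate}
\item Conjecture \ref{conj-b} holds for every $(X/S,L)$;
\item for every $(X/S,L)$, the operator $\sL(c)$ polarizes $\wh\Ch^*(X)'$ for all sufficiently large $c$.
\end{enumerate}
Each of them implies Grothendieck's conjectures and Conjecture \ref{conj-loc} in full.
\end{thm}
\begin{proof}
By Theorems \ref{thm-loc} and \ref{thm-glob}, it suffices to deduce Grothendieck's conjectures from each statement. Let $Y$ be a connected smooth projective variety of dimension $d\ge1$ over an algebraically closed field, with an ample class $h$.

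Assume 1. Let $E$ be an elliptic curve. Take $S=E$ and $X=Y\times E\times S$, polarized by $h$ plus the classes of points on the other two factors. Let
$$\delta=[\Delta]-[0\times S]-[E\times0]\in H^1(E)\otimes H^1(S).$$
Then $\delta^2=-2$, and $\delta$ is killed by the point classes of both factors. Define
$$\sigma(y)=y\times\delta,\qquad \tau(z)=-\tfrac12\,\mathrm{pr}_{Y*}(z\cdot\delta).$$
The class $\sigma(y)$ is flat and homologically trivial on $X_{\bar K}$, and $\tau$ kills vertical classes. Both maps intertwine $h$ and $\sL$, and $\tau\sigma=1$. So $A^{*-1}(Y)_\BR$ is a direct summand of the $\sL$-module $\Ch^*(X_K)^0$. Since $n=d+1$, this gives hard Lefschetz on $A^*(Y)$. The Hodge index theorem follows from $(\sigma y,\sigma y')=-2(y,y')$.

Assume 2. Take $S=\BP^1$ and $X=Y\times S$, so that $\wh\Ch^*(X)=A^*(Y)_\BR\oplus\epsilon A^{*-1}(Y)_\BR$ and $\sL(c)=h+c\epsilon$. The first summand embeds in the nondegenerate space $\wh\Ch^*(X)'$. Hence numerically trivial classes in $A^*(Y)$ vanish, and the pairing on $A^*(Y)$ is perfect. A nonzero primitive $y\in A^p(Y)_\BR$ is also primitive for $\sL(c)$. For large $c$ we get
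$$0<(-1)^p(y,\sL(c)^{d+1-2p}y)_X=c\,(d+1-2p)\,(-1)^p(y,h^{d-2p}y)_Y.$$
This is the Hodge index theorem for $Y$. Hard Lefschetz follows from it, as the pairing is perfect.
\end{proof}

\appendix
\section{Lefschetz modules}\label{app}

This appendix recalls the theory of several commuting Lefschetz operators and draws two consequences from it. The first is a criterion for a submodule to be polarized. The second concerns the operator $\nu$.

\subsection{Polarizations}\label{ss-pol}
Let $V=\bigoplus_{p=0}^dV^p$ be a graded real vector space with a symmetric pairing $V^p\times V^{d-p}\to\BR$. By an \emph{operator} we mean a self-adjoint endomorphism of degree one.

\begin{defn}\label{def-pol}
An operator $\sL$ \emph{polarizes} $V$ with center $d/2$ if, for $2p\le d$:
\begin{enumerate}
\item (hard Lefschetz) $\sL^{d-2p}:V^p\to V^{d-p}$ is bijective;
\item (Hodge index) $(-1)^p(x,\sL^{d-2p}x)>0$ for every nonzero $x\in V^p$ which is \emph{primitive}, that is, killed by $\sL^{d-2p+1}$.
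\end{enumerate}
\end{defn}

By the Lefschetz decomposition, a polarized space is nondegenerate. The following facts are standard for finite dimensional spaces with perfect pairings. Condition 2 implies condition 1. Tensor products of polarized spaces are polarized. Being polarized is an open condition on the pairing and the operator. Along a continuous path of operators satisfying condition 1, condition 2 holds everywhere if it holds at one point.

\begin{lem}[{\cite[Proposition A.1.1]{Z}}]\label{lem-split}
Let $0\to U\to V\to W\to0$ be an exact sequence of graded $\sL$-modules, possibly of infinite dimension. If $U$ and $W$ satisfy hard Lefschetz with centers $(d+1)/2$ and $d/2$, then the sequence has a unique graded $\sL$-linear splitting.
\end{lem}

From now on all spaces are finite dimensional and all given pairings are perfect. The \emph{monodromy filtration} $M=M(a)$ of a nilpotent endomorphism $a$ is the increasing filtration with $aM_m\subset M_{m-2}$ and $a^m:\gr^M_m\iso\gr^M_{-m}$ for $m\ge0$. It commutes with direct sums and extension of scalars, and $\Ker a^{m+1}\subset M_m$. If $a$ is self-adjoint, then $M_m^\perp=M_{-m-1}$.

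\begin{thm}[Cattani--Kaplan, Cattani--Kaplan--Schmid]\label{thm-cks}
Let $N_1,\dots,N_r$, with $r\ge2$, be commuting operators such that $\sum t_iN_i$ polarizes $V$ whenever all $t_i>0$. Write $\gr_j=\gr_j^{M(N_1)}V$.
\begin{enumerate}
\item The filtration $M=M(N_1+N_2)$ is the monodromy filtration of $N_2$ relative to $M(N_1)$. That is, $N_2M_m\subset M_{m-2}$, and $M_m$ induces the subspace $M_{m-j}(N_2|\gr_j)$ of $\gr_j$.
\item For $j\ge0$, give $P_j=\Ker(N_1^{j+1}:\gr_j\to\gr_{-j-2})$ the pairing $(x,N_1^jy)$. Then every combination of $N_2,\dots,N_r$ with positive coefficients polarizes $P_j$ with center $(d-j)/2$.
\end{enumerate}
\end{thm}

To match the references, give $V^p$ the Hodge type $(d-p,d-p)$ and multiply the pairing by $(-1)^p$ on $V^p\times V^{d-p}$. The hypothesis then says that the $N_i$ define a nilpotent orbit; see \cite[\S3]{Ca}. Part 1 is \cite[Theorem 3.3]{CK}. Part 2 belongs to the theory of \cite{CKS}, and is proved in the present linear algebraic form in \cite[Corollary 1.11]{AHL}.

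We also need a standard property of relative monodromy filtrations.

\begin{lem}\label{lem-ker}
In Theorem \ref{thm-cks}, $\Ker N_2\cap M_m(N_1)\subset M_m(N_1+N_2)$.
\end{lem}
\begin{proof}
Put $U=M_m(N_1)$ and $M=M(N_1+N_2)$, and let $i>m$. Filter the map $N_2:\gr_i^MU\to\gr^M_{i-2}U$ by $M(N_1)$. Its graded pieces are the maps
$$N_2:\gr_{i-j}^{M(N_2)}\gr_j\lra\gr_{i-j-2}^{M(N_2)}\gr_j,\qquad j\le m.$$
They are injective because $i-j>0$. So $N_2$ is injective on $\gr_i^MU$ for every $i>m$, and the lemma follows.
\end{proof}

\subsection{Submodules}

\begin{prop}\label{prop-sub}
Let $\sL,\sH$ be commuting operators such that $a\sL+b\sH$ polarizes $V$ with center $d/2$ for all $a,b>0$. Let $U\subset V$ be a nondegenerate graded $\sL$-submodule such that, for all $p$,
$$U^p\subset M_{d-2p}(\sL|V),\qquad \sH U^p\subset M_{d-2p-1}(\sL|V).$$
Then $\sL$ polarizes $U$ with center $d/2$.
\end{prop}
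\begin{proof}
Write $M=M(\sL|V)$. Let $j=d-2p\ge0$, and let $0\ne x\in U^p$ satisfy $\sL^{j+1}x=0$. If $x$ were in $M_{j-1}$, it would be orthogonal to $M_{-j}\supset U^{d-p}$, contrary to the nondegeneracy of $U$. So $x$ has a nonzero image $\bar x$ in the space $P_j$ attached to $N_1=\sL$.

By Theorem \ref{thm-cks}, $\sH$ polarizes $P_j$ with center $(d-j)/2=p$. Since $\sH x\in M_{j-1}$, we have $\sH\bar x=0$. So $\bar x$ is primitive of middle degree, and $(-1)^p(x,\sL^jx)>0$. This is the Hodge index theorem on $U$, which implies hard Lefschetz.
\end{proof}

\subsection{Restriction and Gysin maps}
Let $V$ and $V_1$ be graded spaces with pairings of centers $d/2$ and $(d-1)/2$. Let $\rho:V\to V_1$ have degree zero, let $\gamma$ be its adjoint, and put $\nu=\gamma\rho$. Then $\nu$ is an operator on $V$. We assume
$$\rho\nu=0,$$
a condition also used by Saito \cite[\S1.5]{Sa}. In particular $\nu^2=0$. Put
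$$\Phi=\Im\nu,\qquad \Psi=\Ker\nu/\Im\nu,\qquad\Psi_0=\Ker\rho/\Im\nu,$$
with the gradings induced by $V$. Give $\Phi$ the pairing $(\nu x,\nu y)_\Phi=-(x,\nu y)$, and give $\Psi$ and $\Psi_0$ the pairings induced by $V$.

\begin{prop}\label{prop-key}
Let $\sL,\sH$ be commuting operators on both $V$ and $V_1$ which commute with $\rho$. Assume that $a\sL+b\sH$ polarizes $V$ and $V_1$ for all $a,b>0$. Then the following hold.
\begin{enumerate}
\item $a\sL+b\sH+t\nu$ polarizes $V$ for all $a,b>0$ and $t\ge0$.
\item For $a,b>0$, the operator $a\sL+b\sH$ polarizes $\Phi$ with center $(d+1)/2$, and polarizes $\Psi$ and $\Psi_0$ with center $d/2$.
\item Let $v\in\Ker\nu\cap M_m(\sL|V)$. Its image in $\Psi$ lies in $M_m(\sL|\Psi)$. If $v\in\Phi$, then $v\in M_{m+1}(\sL|\Phi)$.
\end{enumerate}
\end{prop}
\begin{proof}
By adjunction, $\sL$ and $\sH$ commute with $\gamma$, hence with $\nu$. Put $\lambda=a\sL+b\sH$.

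For part 1, let $w=d-2p\ge1$, and suppose that $x\in V^p$ is killed by $(\lambda+t\nu)^w$. As $\nu^2=0$, this means
\begin{equation}\label{eq-key}
\lambda^wx+tw\,\lambda^{w-1}\nu x=0.
\end{equation}
Applying $\rho$ gives $\lambda^w\rho x=0$, so $\rho x$ is primitive in $V_1$. Applying $\lambda$ then gives $\lambda^{w+1}x=-tw\,\gamma\lambda^w\rho x=0$, so $x$ is primitive in $V$. Pairing (\ref{eq-key}) with $x$, we find
$$(-1)^p(x,\lambda^wx)+tw\,(-1)^p(\rho x,\lambda^{w-1}\rho x)=0.$$
Both terms are nonnegative, and the first is positive unless $x=0$. So $\lambda+t\nu$ satisfies hard Lefschetz for all $t\ge0$. It polarizes $V$ for $t=0$, hence for all $t\ge0$.

Thus Theorem \ref{thm-cks} applies to $\sL,\sH,\nu$ in any order. The graded pieces of $M(\nu)$ are
$$\gr_{-1}=\Phi,\qquad\gr_0=\Psi,\qquad\gr_1=V/\Ker\nu.$$
Take $N_1=\nu$ in part 2 of that theorem. It shows that $\lambda$ polarizes $\Psi$ with center $d/2$, and polarizes $V/\Ker\nu$ with center $(d-1)/2$ for the pairing $(x,\nu y)$. The isomorphism $\nu:V/\Ker\nu\to\Phi$ raises degrees by one and reverses the sign of the pairing. This gives the assertion for $\Phi$.

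For $\Psi_0\subset\Psi$, only the surjectivity of the Lefschetz maps needs proof. Let $w=d-2p\ge1$. An element of $\Psi_0^{d-p}$ is represented by $\lambda^wx$ with $x\in V^p\cap\Ker\nu$ and $\lambda^w\rho x=0$. So $\rho x$ is primitive, and
$$(\rho x,\lambda^{w-1}\rho x)=(\nu x,\lambda^{w-1}x)=0.$$
Hence $\rho x=0$, and $x$ defines an element of $\Psi_0^p$. This proves part 2.

For part 3, Lemma \ref{lem-ker} with $(N_1,N_2)=(\sL,\nu)$ gives $v\in M_m(\sL+\nu)$. Now use part 1 of Theorem \ref{thm-cks} in the opposite order, $(N_1,N_2)=(\nu,\sL)$. It says that $M_m(\sL+\nu)$ induces $M_m(\sL|\Psi)$ on $\gr_0=\Psi$, and $M_{m+1}(\sL|\Phi)$ on $\gr_{-1}=\Phi$.
\end{proof}

\end{document}
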